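# Neretin's beta-integral from Euler's, and finite systems of Wilson polynomials

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of Neretin's beta-integral [Ner1]. Write $\Gamma(p\pm x):=\Gamma(p+x)\Gamma(p-x)$.

**Theorem A.** *Let $a_1,a_2,a_3$ and $\delta:=b-a_1-a_2-a_3$ have positive real parts. Then*
$$
\frac1{2\pi}\int_0^\infty
\frac{\prod_{k=1}^3\Gamma(a_k\pm is)}{\Gamma(\pm2is)\,\Gamma(b\pm is)}\,ds
=\frac{\Gamma(\delta)\prod_{1\le k<l\le3}\Gamma(a_k+a_l)}{\prod_{k=1}^3\Gamma(b-a_k)}.
\tag{0.1}
$$

The proof has two steps. By Cauchy's theorem, the shift $(a_1,b)\mapsto(a_1+1,b+1)$ multiplies both sides by the same factor. After $n$ shifts and the substitution $s=nt$, the normalized integral tends to Euler's beta-integral. We then deduce the three finite orthogonality relations of [Ner1], with norms.

**Remark.** For real parameters the integrand is the squared modulus considered in [Ner1]. There the integral is printed over the whole line with the same factor $1/2\pi$, which is a misprint by a factor of $2$. For instance, at $(a_1,a_2,a_3,b)=(\frac12,1,1,3)$ the integrand is $4\pi s^2/((1+s^2)(4+s^2))$, and both sides of (0.1) equal $\pi/3$.

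**0.1. Earlier work.** Neretin obtains (0.1) from the Plancherel theorem for the index hypergeometric transform, applied to two power functions. Their transforms are computed by the second Barnes lemma. He also points out that (0.1) can be reached by degenerating an integral of Nassrallah and Rahman. A multidimensional version appears in [Man].

Evaluating a beta-integral through a recurrence in its parameters is a classical method; see [Ask], [KM], [RS], [WZ], and [IF] for a recent example. The closest argument known to me is Spiridonov's proof of the elliptic beta-integral [Spi]. It too shifts a numerator parameter together with a denominator parameter, and our function (2.2) is a degenerate analogue of his auxiliary function. He then needs one argument to pass from periodicity to constancy, and a residue calculation to find the constant. The use of a rescaling to pass from a Barnes-type integral to Euler's is also known; see [AR, §1].

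The point of the present proof is that a single shift, which preserves $\delta$, leads all the way to Euler's integral. As a result, the proof of Theorem A needs no integral transform, hypergeometric summation, Barnes lemma, residue calculation or Carlson-type theorem. Complex parameters are treated directly.

**0.2. Finite systems of orthogonal polynomials.** For $t_1,\dots,t_4\in\mathbb C$ put
$$T=t_1+t_2+t_3+t_4,\qquad \varphi_k(t;x)=(t+x)_k(t-x)_k .$$
The Wilson polynomials [Wil], in the variable $x=is$, are
$$
p_n(x)=\sum_{k=0}^n(-1)^k\binom nk (T+n-1)_k\prod_{j=2}^4(t_1+t_j+k)_{n-k}\cdot\varphi_k(t_1;x).
\tag{0.2}
$$
This is the usual terminating ${}_4F_3(1)$ with its denominators cleared.

We consider three functionals on even polynomials $f$. In each case $\operatorname{Re}\delta>0$ is assumed, and $T=1-\delta$.

1. *Neretin's weight.* Under the hypotheses of Theorem A, let $Lf$ be the left side of (0.1) with $f(is)$ inserted in the integrand. Let $M$ be the right side of (0.1), and put $(t_1,\dots,t_4)=(a_1,a_2,a_3,1-b)$.

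2. *Dougall's weight.* For $c_1,\dots,c_4,\alpha\in\mathbb C$ put $t_j=1-c_j$, $\delta=\sum c_j-3$, and
$$
h(x)=\frac{x}{\prod_{j=1}^4\Gamma(c_j\pm x)},\qquad
D=\frac{\Gamma(\delta)}{\prod_{i<j}\Gamma(c_i+c_j-1)} .
$$
Let $Lf=\sum_{r\in\mathbb Z}f(\alpha+r)h(\alpha+r)$ and $M=\dfrac{\sin2\pi\alpha}{2\pi}D$.

3. *Askey's weight.* With the same $t_j$, $\delta$ and $D$, let $M=D$ and
$$
Lf=\int_{\mathbb R+i}f(x)\,\frac{\Gamma(1\pm2x)}{\prod_{j=1}^4\Gamma(c_j\pm x)}\,dx .
$$
This equals the principal value along $\mathbb R$; see 3.4.

**Theorem B.** *In each of the three cases, if $m+n<\operatorname{Re}\delta$, then $L(p_mp_n)$ converges absolutely and*
$$
L(p_mp_n)=
\begin{cases}
0,& m\ne n,\\[4pt]
M\,\dfrac{n!\,(T+n-1)_n}{(T)_{2n}}\displaystyle\prod_{1\le i<j\le4}(t_i+t_j)_n,& m=n.
\end{cases}
\tag{0.3}
$$

This range of degrees contains the ranges stated in [Ner1, §3]. As in that paper, cases 2 and 3 take Dougall's classical ${}_5H_5$-sum as known. It is not used for Theorem A or for case 1.

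**0.3. Notation.** We write $(z)_k=z(z+1)\cdots(z+k-1)$. Powers have their principal values. Constants in estimates may depend on the fixed parameters.

## § 1. Preliminaries

**1.1. The gamma function.** Besides the functional equation and the reflection formula, we need two standard facts (see [AAR, Chapter 1]). The first is Euler's integral
$$
2\int_0^\infty\frac{t^{2\sigma-1}\,dt}{(1+t^2)^{\sigma+\delta}}=\frac{\Gamma(\sigma)\Gamma(\delta)}{\Gamma(\sigma+\delta)},
\qquad \operatorname{Re}\sigma,\ \operatorname{Re}\delta>0.
\tag{1.1}
$$
The second is Stirling's formula for a ratio:
$$
\frac{\Gamma(z+p)}{\Gamma(z+q)}=z^{p-q}\bigl(1+O(|z|^{-1})\bigr),
\qquad z\to\infty,\quad |\arg z|\le\pi-\varepsilon .
\tag{1.2}
$$

**1.2. Behavior in vertical strips.** The reflection formula gives $\Gamma(\frac12\pm x)=\pi/\cos\pi x$. Together with (1.2), it shows that
$$
\frac1{\Gamma(\pm2x)}=-\frac2\pi\,x\sin2\pi x,
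\qquad
\Gamma(p\pm x)\sim\frac{\pi\,(-x^2)^{p-1/2}}{\cos\pi x}.
\tag{1.3}
$$
The second relation holds as $|\operatorname{Im}x|\to\infty$, uniformly for bounded $\operatorname{Re}x$.

## § 2. Evaluation of the integral

Rename $(a_1,a_2,a_3)$ as $(a,u,v)$, and keep $u,v$ fixed. Put
$$
W_{a,b}(x)=\frac{\Gamma(a\pm x)\Gamma(u\pm x)\Gamma(v\pm x)}{\Gamma(\pm2x)\,\Gamma(b\pm x)},
\qquad
I(a,b)=\frac1{2\pi}\int_0^\infty W_{a,b}(is)\,ds .
$$
By (1.3), at the ends of any vertical strip
$$
W_{a,b}(x)=O\bigl(|x|^{-1-2\operatorname{Re}\delta}\bigr).
\tag{2.1}
$$
Hence $I(a,b)$ converges absolutely.

**2.1. The shift.**

**Lemma 2.1.** $(b-u)(b-v)\,I(a+1,b+1)=(a+u)(a+v)\,I(a,b)$.

*Proof.* Let $P(x)=(a+x)(u+x)(v+x)$ and
$$
G(x)=\frac{P(x)\,W_{a,b}(x)}{x(b+x)}
=-\frac2\pi\sin 2\pi x\;
\frac{\prod_{p=a,u,v}\Gamma(p+1+x)\Gamma(p-x)}{\Gamma(b+1+x)\Gamma(b-x)} .
\tag{2.2}
$$
The last expression shows that $G$ is holomorphic for $-1\le\operatorname{Re}x\le0$ and that $G(-1-x)=-G(x)$. By (2.1), $G$ tends to $0$ at both ends of this strip.

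Integrate $G$ around the rectangle $-\frac12\le\operatorname{Re}x\le0$, $|\operatorname{Im}x|\le R$. The left side contributes nothing, since $G(-\frac12+is)$ is odd in $s$. Letting $R\to\infty$ gives
$$
\int_0^\infty\bigl(G(is)+G(-is)\bigr)\,ds=0 .
\tag{2.3}
$$

Next, we have the identity
$$
\frac{a+b}{2x}\left(\frac{P(x)}{b+x}-\frac{P(-x)}{b-x}\right)
=(a+u)(a+v)-(b-u)(b-v)\,\frac{a^2-x^2}{b^2-x^2}.
$$
Indeed, after multiplication by $b^2-x^2$ both sides are polynomials of degree at most one in $x^2$. They agree at $x=a$ and at $x=b$, and $a^2\ne b^2$.

Multiplying this identity by the even function $W_{a,b}(x)$, we get
$$
\tfrac{a+b}2\bigl(G(x)+G(-x)\bigr)=(a+u)(a+v)\,W_{a,b}(x)-(b-u)(b-v)\,W_{a+1,b+1}(x).
$$
The lemma now follows from (2.3). $\square$

**2.2. The limit.**

**Lemma 2.2.** $\displaystyle\lim_{n\to\infty}n^{2\delta}I(a+n,b+n)=\frac{\Gamma(u+v)\Gamma(\delta)}{\Gamma(b-a)}$.

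*Proof.* Put $\sigma=u+v$, so that $b-a=\sigma+\delta$. Let
$$\rho(s)=\frac{\Gamma(u\pm is)\Gamma(v\pm is)}{\Gamma(\pm2is)} .$$
The substitution $s=nt$ gives
$$
n^{2\delta}I(a+n,b+n)=\frac1{2\pi}\int_0^\infty
\Bigl[n^{1-2\sigma}\rho(nt)\Bigr]
\Bigl[n^{2(\sigma+\delta)}\frac{\Gamma(a+n\pm int)}{\Gamma(b+n\pm int)}\Bigr]dt .
$$

By (1.2) with $z=n(1\pm it)$, the second bracket equals $(1+t^2)^{-\sigma-\delta}(1+O(1/n))$, uniformly in $t\ge0$.

By (1.3), $\rho(s)\sim4\pi s^{2\sigma-1}$ as $s\to+\infty$. So the first bracket tends to $4\pi t^{2\sigma-1}$ for each $t>0$. Since $\rho$ is continuous on $[0,\infty)$, we also have $|\rho(s)|\le C(1+s)^{\kappa}$, where $\kappa=2\operatorname{Re}\sigma-1>-1$. The first bracket is therefore bounded in modulus by
$$C(t+1/n)^\kappa\le C\bigl(t^\kappa+(1+t)^\kappa\bigr).$$

The product of this bound with $(1+t^2)^{-\operatorname{Re}(\sigma+\delta)}$ is integrable. By dominated convergence, the limit is Euler's integral (1.1). $\square$

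**2.3. Proof of Theorem A.** By Lemma 2.1, the quantity
$$
\frac{\Gamma(b-u+n)\,\Gamma(b-v+n)}{\Gamma(a+u+n)\,\Gamma(a+v+n)}\;I(a+n,b+n)
$$
is the same for all $n=0,1,2,\dots$. By (1.2), the fraction is asymptotic to $n^{2\delta}$. Lemma 2.2 then shows that the common value is $\Gamma(u+v)\Gamma(\delta)/\Gamma(b-a)$. For $n=0$ this is (0.1). $\square$

**Remark.** As in [Ner1], analytic continuation relaxes the condition $\operatorname{Re}a_k>0$ to $a_k+a_l\ne0,-1,-2,\dots$ for all $k,l$. The left side of (0.1) is then read as $\frac1{4\pi i}\int W_{a,b}(x)\,dx$, along the imaginary axis indented so as to separate the points $-a_k-j$ from the points $a_k+j$, $j=0,1,\dots$.

## § 3. Finite systems of orthogonal polynomials

**3.1. An algebraic lemma.** The pairing of two bases used below is standard; compare [Wil] and [Ner1, 3.2]. The sums that arise are cases of the Pfaff–Saalschütz sum, and we evaluate them by the familiar finite-difference argument.

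**Lemma 3.1.** *Let $L$ be a linear functional on the polynomials of degree at most $N$ in $x^2$, and let $(T)_N\ne0$. Suppose that for $k+l\le N$*
$$
L\bigl(\varphi_k(t_1;x)\varphi_l(t_2;x)\bigr)
=M\,\frac{(t_1+t_2)_{k+l}}{(T)_{k+l}}\prod_{j=3}^4(t_1+t_j)_k\,(t_2+t_j)_l .
\tag{3.1}
$$
*Then (0.3) holds for $m+n\le N$.*

*Proof.* We may assume that $m\le n$ and $n\ge1$. For $l\le m$, formulas (0.2) and (3.1) give
$$
L\bigl(p_n\,\varphi_l(t_2;x)\bigr)
=\frac{M}{(T)_{n-1}}\prod_{j=2}^4(t_1+t_j)_n\prod_{j=3}^4(t_2+t_j)_l\;
\sum_{k=0}^n(-1)^k\binom nk g_l(k),
$$
where
$$g_l(k)=(t_1+t_2+k)_l\,\frac{(T)_{n-1+k}}{(T)_{k+l}} .$$
The sum over $k$ is an $n$-th difference, so it annihilates polynomials in $k$ of degree less than $n$.

If $l<n$, then $g_l(k)=(t_1+t_2+k)_l\,(T+k+l)_{n-1-l}$ is such a polynomial, and the sum vanishes.

If $l=n$, then $g_n(k)=(t_1+t_2+k)_n/(T+n-1+k)$. This differs from
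$$\frac{(-1)^n(t_3+t_4)_n}{T+n-1+k}$$
by a polynomial of degree $n-1$. Using $\sum_k(-1)^k\binom nk(y+k)^{-1}=n!/(y)_{n+1}$, we obtain
$$
L\bigl(p_n\,\varphi_n(t_2;x)\bigr)=\frac{(-1)^nM\,n!}{(T)_{2n}}\prod_{i<j}(t_i+t_j)_n .
$$

Finally, expand $p_m$ in the basis $\varphi_0(t_2;x),\dots,\varphi_m(t_2;x)$. Comparing leading terms in (0.2) shows that the last coefficient is $(-1)^m(T+m-1)_m$. This proves (0.3). $\square$

To prove Theorem B, let $N$ be the largest integer less than $\operatorname{Re}\delta$. Then $(T)_N=(1-\delta)\cdots(N-\delta)\ne0$, so it remains to check convergence and (3.1). In each case we use
$$
\frac1{\Gamma(z-k)}=\frac{(-1)^k(1-z)_k}{\Gamma(z)} .
\tag{3.2}
$$

**3.2. Neretin's weight.** By (2.1), $Lf$ converges absolutely when $f$ has degree at most $N$ in $x^2$. Multiplying the weight by $\varphi_k(a_1;x)\varphi_l(a_2;x)$ replaces $a_1,a_2,\delta$ by $a_1+k,\ a_2+l,\ \delta-k-l$. By Theorem A and (3.2), the integral becomes
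$$
M\,\frac{(a_1+a_2)_{k+l}\,(a_1+a_3)_k\,(a_2+a_3)_l\,(a_1+1-b)_k\,(a_2+1-b)_l}{(1-\delta)_{k+l}} .
$$
This is (3.1).

**3.3. Dougall's weight.** The function $h$ is entire and odd. By reflection and (1.2), it is $O(|x|^{-1-2\operatorname{Re}\delta})$ at the ends of any horizontal strip, which gives convergence. Dougall's formula (see [Bai] and [Sla, §6.1]) states that
$$
\sum_{r\in\mathbb Z}h(\alpha+r)=\frac{\sin2\pi\alpha}{2\pi}\,D,
\qquad \alpha\in\mathbb C,\quad \operatorname{Re}\delta>0 .
\tag{3.3}
$$

By (3.2), multiplying $h$ by $\varphi_k(1-c_1;x)\varphi_l(1-c_2;x)$ replaces $c_1,c_2$ by $c_1-k,\ c_2-l$. Again by (3.2), this replacement multiplies $D$ by
$$
\frac{(2-c_1-c_2)_{k+l}}{(1-\delta)_{k+l}}\prod_{j=3}^4(2-c_1-c_j)_k\,(2-c_2-c_j)_l .
$$
This is (3.1).

**3.4. Askey's weight.** By reflection, this weight equals $2\pi h(x)/\sin2\pi x$. The factor $1/\sin2\pi x$ is bounded on $\mathbb R+i$, so convergence follows from the estimate for $h$. Cut the line into unit segments and apply (3.3):
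$$
\int_{\mathbb R+i}\frac{2\pi h(x)}{\sin2\pi x}\,dx
=\int_i^{1+i}\frac{2\pi}{\sin2\pi\alpha}\sum_{r\in\mathbb Z}h(\alpha+r)\,d\alpha=D .
$$
This is Askey's integral. (The factor $1/2\pi$ in [Ner1, (0.5)] should be omitted.) The replacement of parameters made in 3.3 now gives (3.1), and Theorem B is proved. $\square$

**Remark.** The line $\mathbb R+i$ can be lowered to a contour that runs along $\mathbb R$ and passes above the poles. The residue of the integrand of $Lf$ at $x=r/2$ is $(-1)^rf(r/2)h(r/2)$. These numbers are odd in $r$ and absolutely summable, so the half-residues cancel. Thus $Lf$ is also the principal value, with the endpoints of integration tending to infinity at a fixed distance from $\frac12\mathbb Z$. This covers both interpretations of the integral in [Ner1].
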